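\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bsy}{\boldsymbol}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{Rigidity of Unitary Solutions of Polygon Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The basic theorems on finite-dimensional unitary solutions of the pentagon equation are extended to all odd polygon equations. Every leg of such a solution has a Haar vector and a unitary partial transpose, and it determines a finite quantum group. The solutions are rigid: two unitary solutions of the $N$-gon equation are unitarily equivalent if their distance is below a constant that depends only on $N$. Hence there are only finitely many of them in each dimension, and a continuous dependence on spectral parameters is always a gauge transformation. The proofs use triangulations of cyclic polytopes with many vertices.
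\end{abstract}

\section{Introduction}

An operator $T\in\End(V\otimes V)$ solves the \emph{pentagon equation} if
\begin{gather}
 T_{\bsy{12}}T_{\bsy{13}}T_{\bsy{23}}=T_{\bsy{23}}T_{\bsy{12}} \label{pentagon}
\end{gather}
holds on $V^{\otimes3}$. Its unitary solutions are the \emph{multiplicative unitaries} of Baaj and Skandalis~\cite{BS}, on which the operator-algebraic theory of quantum groups is built. For finite-dimensional $V$ they are governed by three facts. First, $T$ has fixed vectors, which represent Haar measures. Second, the partial transposes of $T$ are unitary, and its matrix entries span two finite quantum groups (Kac algebras), see~\cite{BBS,BS}, and~\cite{Dav,Mil} for the non-unitary theory. Third, there are only finitely many solutions in each dimension. This follows from a theorem of \c{S}tefan~\cite{Ste}, with explicit bounds due to Blanchard~\cite{Bla}, and it is an instance of \emph{Ocneanu rigidity}~\cite{ENO,Kit}.

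Dimakis and M\"uller-Hoissen~\cite{DMH} placed \eqref{pentagon} in the infinite family of \emph{polygon equations}, which realize higher Tamari orders. The $(2n+1)$-gon equation is a condition on an operator on $V^{\otimes n}$. For $n=3$ it is the \emph{heptagon equation}
\begin{gather}
 T_{\bsy{123}}T_{\bsy{145}}T_{\bsy{246}}T_{\bsy{356}}=T_{\bsy{356}}T_{\bsy{245}}T_{\bsy{123}}. \label{heptagon}
\end{gather}
An even polygon equation concerns a map between two different tensor powers of $V$, so it has no unitary solutions with $1<\dim V<\infty$. The authors of~\cite{DMH} expected the higher equations to be as versatile as the pentagon equation, and they singled out the search for solutions as a major task.

Since then, polygon equations have been studied as realizations of Pachner moves~\cite{Kas,Kor}. Non-constant solutions on direct sums were found in~\cite{DK}, reductions between neighboring equations in~\cite{MH}, and a way to build solutions from commuting solutions of lower equations in~\cite{MM1}. Set-theoretic solutions were identified with certain higher Segal sets in~\cite{MM2}, extending~\cite{DyK}. For $N\geq7$, however, we know of no analog of any of the three facts above. Their usual proofs rest on the Hopf algebra that classifies solutions of \eqref{pentagon}, and no such object is known for the higher equations.

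We will prove analogs of all three, for every odd $N\geq5$. Each of the $n$ legs of a finite-dimensional unitary solution has a Haar vector (Theorem~\ref{thm:haar}) and a unitary partial transpose (Theorem~\ref{thm:transpose}), and it determines a finite quantum group (Theorem~\ref{thm:kac}).

The main result is Theorem~\ref{thm:rigid}. There is a constant $\varepsilon_N>0$, independent of $\dim V$, such that two unitary solutions at distance less than $\varepsilon_N$ are unitarily equivalent. \emph{Every polygon equation therefore has only finitely many unitary solutions in each finite dimension, up to equivalence.} The theorem also covers solutions with spectral parameters. If the parameters range over a path-connected space and the dependence on them is continuous, then the solution is a gauge transform of a constant one. In both respects polygon equations differ from simplex equations. For instance, every diagonal unitary matrix solves the appropriate simplex equation.

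Our method is to let $T$ act on triangulations of cyclic polytopes with arbitrarily many vertices. This gives a system of matrix algebras, an operator version of the Segal sets in~\cite{DyK,MM2}. It is \emph{spreadable} in the sense of noncommutative probability, and semi-cosimplicial Hilbert spaces like ours are studied in general by Evans, Gohm and K\"ostler~\cite{EGK1,EGK2}. The key step compares two growth rates. Replacing one of $m$ vertices by a neighbor can be done with about $m^{n-1}$ applications of $T$, although it involves only about $m^{n-2}$ auxiliary copies of $V$. We show that this forces a Haar vector to exist.

Section~\ref{sec:tri} recalls the equations and constructs the algebras. Section~\ref{sec:haar} treats Haar vectors, partial transposes and quantum groups. Section~\ref{sec:complex} uses these results to compute the Laplacian of the deformation complex. Rigidity is proved in Section~\ref{sec:rigid}, and Section~\ref{sec:concl} lists some open questions.

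\section{Polygon equations and cyclic polytopes}\label{sec:tri}

After recalling the odd polygon equations from~\cite{DMH}, we collect what we need about flips of triangulations. The last subsection attaches an algebra to every finite set of real numbers.

Throughout, $N=2n+1$ with $n\geq2$, $[m]=\{1,\ldots,m\}$, and $V=\bbC^d$ with matrix units $e_{ij}$. We write $\Tr$ for the usual trace, $\tr$ for the normalized trace, and $\|\cdot\|$ for the operator norm. A union like $R\cup\{a,b\}$ is abbreviated to $Rab$.

\subsection{Odd polygon equations}

Let $V_J$ be a copy of $V$ for each set $J$ of $2n-1$ real numbers. For $K=\{k_1<\cdots<k_{2n}\}$, the \emph{half-packets} are
\begin{gather*}
 P_o(K)=(K\setminus k_2,K\setminus k_4,\ldots,K\setminus k_{2n}),\qquad
 P_e(K)=(K\setminus k_1,K\setminus k_3,\ldots,K\setminus k_{2n-1}).
\end{gather*}
An operator $T\in\End(V^{\otimes n})$ defines a map
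\begin{gather*}
 T_K\colon\ \bigotimes_{J\in P_o(K)}V_J\longrightarrow\bigotimes_{J\in P_e(K)}V_J .
\end{gather*}
Its $p$-th \emph{leg} has the input $K\setminus k_{2p}$ and the output $K\setminus k_{2p-1}$. We extend $T_K$ by the identity on any further factors. With $\hat k=[N]\setminus k$, the \emph{$N$-gon equation} is
\begin{gather}
 T_{\hat1}T_{\hat3}\cdots T_{\hat N}=T_{\widehat{N-1}}\cdots T_{\hat4}T_{\hat2}. \label{Ngon}
\end{gather}
If the output of each leg is put in the position of its input, this becomes an equation on $V^{\otimes n(n+1)/2}$, the ``hatted'' version in~\cite[Section~4.2]{DMH}. For $n=2,3$ we recover \eqref{pentagon} and \eqref{heptagon}.

Until the end of Section~\ref{sec:complex}, $T$ is a unitary solution of \eqref{Ngon}.

\subsection{Triangulations and flips}\label{subsec:flips}

We use standard facts about regular subdivisions, see~\cite{DRS}. Let $S\subset\bbR$ be finite, $|S|\geq2n-1$. We identify $s\in S$ with the vertex $(s,s^2,\ldots,s^{2n-2})$ of a cyclic polytope. Affine functions then become polynomials of degree at most $2n-2$.

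A \emph{cell} of a height function $h\in\bbR^S$ is a set $\{s\in S\mid f(s)=h(s)\}$ with at least $2n-1$ elements, where $f$ is such a polynomial and $f\leq h$ on $S$. The cells subdivide the polytope. For each $2n$-subset $K$, the heights that agree on $K$ with such a polynomial form a hyperplane in $\bbR^S$. If $h$ lies on none of these hyperplanes, its cells form a \emph{regular triangulation} $\tau(h)$ of $S$.

A piecewise linear path of heights is \emph{generic} if its end points are off the hyperplanes and it crosses them transversally, one at a time. At a crossing, $\tau(h)$ changes exactly if the corresponding set $K$ is a cell. The change is the \emph{flip} at $K$, which replaces one half-packet of $K$ by the other.

A set with $2n$ elements has two triangulations, its half-packets. A set with $N$ elements has $N$ triangulations, all regular. Their flips form a cycle, made up of the two maximal chains that give the two sides of \eqref{Ngon}, see~\cite{DMH,ER,KV}. Indeed, the rays of the Gale diagram of $[N]$ have the cyclic order $2,4,\ldots,N-1,1,3,\ldots,N$.

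The cells of $h(s)=s^{2n-1}$ consist of $\min S$ and $n-1$ further disjoint pairs of neighbors. Since flips preserve the number of simplices, every regular triangulation $\tau$ of $S$ satisfies
\begin{gather}
 |\tau|=\binom{|S|-n}{n-1}. \label{count}
\end{gather}

Set $V_\tau=\bigotimes_{J\in\tau}V_J$. Applying $T_K$ or $T_K^{-1}$ at every flip, we obtain a unitary $V_\tau\to V_{\tau'}$ from each generic path that leads from $\tau$ to $\tau'$.

\begin{lem}\label{lem:coherence}
This unitary depends only on $\tau$ and $\tau'$.
\end{lem}

\begin{proof}
The heights that induce a given triangulation form a convex set, so it suffices to show that a closed path gives the identity. Since $\bbR^S$ is simply connected, we need only consider a small loop around a codimension two intersection of the hyperplanes, near a general point $h_0$ of it.

A cell $C$ of $h_0$ imposes $|C|-2n+1$ independent conditions on $h_0$, hence $|C|\leq N$. Near $h_0$, the triangulation $\tau(h)$ is the union of the $\tau(h|_C)$. The unitary of the loop is thus a tensor product, over the cells $C$, of unitaries of closed paths in $\bbR^C$. These are trivial for $|C|\leq2n$, and by \eqref{Ngon} also for $|C|=N$.
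\end{proof}

A \emph{gap} of a finite set $R$ is a connected component of $\bbR\setminus R$. Let $|R|\geq2n-1$. A \emph{facet} of $R$ is a $(2n-2)$-subset $\sigma$ for which one of the polynomials $\pm\prod_{s\in\sigma}(x-s)$ is positive on $R\setminus\sigma$. We call this polynomial $f_\sigma$. For $a\notin R$, let
\begin{gather*}
 F_a^+=\{\sigma\mid f_\sigma(a)<0\},\qquad F_a^-=\{\sigma\mid f_\sigma(a)>0\}
\end{gather*}
be the sets of facets that are visible, respectively invisible, from $a$. They depend only on the linear order of $Ra$.

Adding the simplices $\sigma a$, $\sigma\in F_a^+$, to a regular triangulation of $R$ gives one of $Ra$. This is called \emph{placing} $a$. The simplices $\sigma a$, $\sigma\in F_a^-$, form by themselves the \emph{pulling} triangulation of $Ra$. It is induced by the heights $0$ on $R$ and $-1$ at $a$.

\begin{lem}\label{lem:exchange}
Let $a,b\notin R$ be distinct and $\epsilon\in\{+,-\}$. If $\epsilon=-$, let $a$ and $b$ lie in the same gap of $R$. There is a generic path between triangulations $\tau_0$ and $\tau_1$ of $Rab$ with the following properties.
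\begin{enumerate}\itemsep=0pt
\item[$(a)$] The flips occur at the sets $\sigma ab$, $\sigma\in F_a^\epsilon\cap F_b^\epsilon$, once at each.
\item[$(b)$] $\tau_0$ contains all $\sigma a$ with $\sigma\in F_a^\epsilon$, and $\tau_1$ contains all $\sigma b$ with $\sigma\in F_b^\epsilon$.
\item[$(c)$] If $\epsilon=+$, then $\tau_0$ and $\tau_1$ contain the same triangulation of $R$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\theta>0$, let $h_\theta$ vanish on $R$, with $h_\theta(a)=\epsilon\theta$ and $h_\theta(b)=\epsilon1$. If $\epsilon=+$, the polynomial $f=0$ gives the cell $R$. Any other cell comes from some $f\neq0$ with $f\leq0$ on $R$, so it has at most $2n-2$ points in $R$. It has $2n$ points exactly if $f$ is a negative multiple of some $f_\sigma$ and agrees with $h_\theta$ at $a$ and $b$. This means that $\sigma\in F_a^\epsilon\cap F_b^\epsilon$ and that $\theta$ equals $\theta_\sigma=f_\sigma(a)/f_\sigma(b)$.

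For $\sigma\in F_a^\epsilon$, the set $\sigma a$ is a cell if $\epsilon\theta f_\sigma(b)/f_\sigma(a)<\epsilon1$. For $\sigma\in F_b^\epsilon$, the set $\sigma b$ is a cell if $\epsilon f_\sigma(a)/f_\sigma(b)<\epsilon\theta$. So (b) holds if $\theta$ runs from a small to a large value for $\epsilon=+$, and in the opposite direction for $\epsilon=-$.

Finally, translate this segment by a small generic vector. The heights on $R$ are then generic and constant, which gives (c). The only possible cells with $2n$ points are the above sets $\sigma ab$. The hyperplane of $\sigma ab$ is crossed once, close to $h_{\theta_\sigma}$, and there $\sigma ab$ is a cell. This gives (a).
\end{proof}

Neither $\sigma a$ nor $\sigma b$ is contained in a flipped set other than $\sigma ab$. The flip at $\sigma ab$ therefore removes $\sigma a$ and creates $\sigma b$, and no other flip involves these two simplices.

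\subsection{The algebras associated with a solution}

Call a triangulation of $S$ \emph{stable} if it remains regular under every order-preserving change of the points of $S$. Pulling triangulations are stable. So are those obtained from a simplex by successive placing, and the half-packets of a $2n$-set.

\begin{prop}\label{prop:net}
There is a $*$-algebra $\cA$ with a normalized trace $\tr$, which is the union of full matrix algebras $\cA(S)$, $S\subset\bbR$ finite, such that the following holds.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $\cA(S)=\bbC$ if $|S|<2n-1$. Otherwise $\cA(S)=\End V_\tau$ for every regular triangulation $\tau$ of $S$, these identifications being related by Lemma~$\ref{lem:coherence}$.
\item[$(b)$] If $S'\subset S$, then $\cA(S')\subset\cA(S)$. Whenever $\tau$ contains a triangulation $\tau'$ of $S'$, this inclusion is the map $x\mapsto x\otimes1$ from $\End V_{\tau'}$ to $\End V_\tau$.
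\item[$(c)$] The increasing bijections $\phi$ of $\bbR$ act on $\cA$ by trace-preserving automorphisms. The restriction $\cA(S)\to\cA(\phi S)$ depends only on $\phi|_S$. In terms of a stable triangulation, it just relabels the tensor factors.
\end{enumerate}
\end{prop}

\begin{proof}
We take (a) as the definition of $\cA(S)$.

(b) Let $|S'|\geq2n-1$. Let $O\subset\bbR^S$ be the open set of those $h$ for which every polynomial defining a cell of $h|_{S'}$ is strictly smaller than $h$ on $S\setminus S'$. A generic $h$ lies in $O$ exactly if $\tau(h)$ contains a triangulation of $S'$, which is then $\tau(h|_{S'})$.

Raising the heights on $S\setminus S'$ preserves $O$. Moreover, $h\in O$ once these heights are large enough, uniformly for $h|_{S'}$ in a compact set. Hence $O$ is non-empty and connected. Along a generic path in $O$, a flip at $K\subset S'$ is a flip of $\tau(h|_{S'})$, and any other flip leaves $\tau(h|_{S'})$ untouched. The unitary of the path is thus the unitary of Lemma~\ref{lem:coherence} for $S'$, tensored with a unitary between the remaining factors. So the embedding $x\mapsto x\otimes1$ does not depend on $\tau$.

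For $S''\subset S'\subset S$, the embeddings are compatible, as is seen by placing the points of $S'\setminus S''$ and then those of $S\setminus S'$. Let $\cA$ be the inductive limit.

(c) Let $\tau,\tau'$ be stable. If the points of $S$ are moved slightly, a generic path from $\tau$ to $\tau'$ stays generic and produces the same flips. The unitary $V_\tau\to V_{\tau'}$ is therefore locally constant, hence constant, on the connected set of increasing tuples. Relabeling thus defines a map $\cA(S)\to\cA(\phi S)$ that is independent of the stable triangulation used. These maps respect composition. They also respect the inclusions, since these can be computed by placing.
\end{proof}

We give $\cA$ the inner product $\langle y,x\rangle=\tr(y^*x)$ and write $E_S$ for the orthogonal projection onto $\cA(S)$. In the situation of (b), $E_{S'}$ is the normalized partial trace over the factors outside $\tau'$. In particular, it does not increase the operator norm.

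\section{Haar vectors and quantum groups}\label{sec:haar}

We first show that moving a vertex within its gap defines a projection. In Section~\ref{subsec:haar}, an estimate of the trace of this projection yields Haar vectors. Section~\ref{subsec:transpose} derives the remaining statements about a single leg.

\subsection{Moving a vertex}

\begin{lem}\label{lem:markov}
If $a,b\notin R$ and exactly one point of $R$ lies between $a$ and $b$, then $E_{Rb}E_{Ra}=E_R$.
\end{lem}

\begin{proof}
For $|R|<2n-2$, all three algebras are $\bbC$. For $|R|=2n-2$, the simplices $Ra$ and $Rb$ belong to the same half-packet of $Rab$, so their algebras act on different tensor factors.

Let $|R|\geq2n-1$, and let $c$ be the point between $a$ and $b$. If $\sigma\in F_a^+$, then $c\in\sigma$, for otherwise $f_\sigma$ would have the same sign at $a$ and $c$. So $f_\sigma$ changes sign exactly once between $a$ and $b$, and $\sigma\notin F_b^+$. The path in Lemma~\ref{lem:exchange} therefore has no flips. Thus $\cA(Ra)$ and $\cA(Rb)$ arise from $\cA(R)$ by adjoining disjoint sets of factors of $V_{\tau_0}$.
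\end{proof}

Let $a$ and $b$ lie in the same gap of a finite set $R$. For $x\in\cA(Ra)$, let $x^b\in\cA(Rb)$ be its image under an increasing bijection that fixes $R$ and sends $a$ to $b$.

\begin{lem}\label{lem:Q}
There is an orthogonal projection $Q$ on $\cA(Ra)$ such that $E_{Ra}\,x^b=Qx$ for all $b\neq a$ in the gap. Its range consists of those $x$ with $x^b=x$ for one, or equivalently all, such $b$. If $b_1,b_2,\ldots$ are distinct points of the gap, then
\begin{gather}
 Qx=\lim_{r\to\infty}\frac1r\big(x^{b_1}+\cdots+x^{b_r}\big) \label{average}
\end{gather}
with respect to the inner product.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:net}(c), $Qx:=E_{Ra}\,x^b$ is the same for all $b>a$, and the choice $b<a$ gives the adjoint of $Q$. Let $a<c<b$. Applying Lemma~\ref{lem:markov} to the set $Rc$, we find
\begin{gather*}
 Qx=E_{Ra}E_{Rca}\,x^b=E_{Ra}E_{Rc}\,x^b=E_{Ra}(Qx)^c=Q^2x .
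\end{gather*}
An idempotent contraction of a Hilbert space is an orthogonal projection. Since $x^b$ and $x$ have the same length, $Qx=x$ is equivalent to $x^b=x$. Finally, if $Qx=0$, then the $x^{b_i}$ are mutually orthogonal. This proves \eqref{average}.
\end{proof}

\subsection{Haar vectors}\label{subsec:haar}

Fix a leg $p\in[n]$. Writing the $p$-th tensor factor first, we have
\begin{gather*}
 T=\sum_{i,j}e_{ij}\otimes t_{ij},\qquad t_{ij}\in\End\big(V^{\otimes(n-1)}\big).
\end{gather*}

\begin{theorem}\label{thm:haar}
For every leg there are unit vectors $\eta,\eta'\in V^{\otimes(n-1)}$ such that
\begin{gather*}
 T(\xi\otimes\eta)=\xi\otimes\eta'\qquad\text{for all}\quad\xi\in V.
\end{gather*}
\end{theorem}

We call $\eta$ a \emph{Haar vector} of the leg.

\begin{proof}
Let $t=d^{-1}\sum_it_{ii}$. It suffices to show that $\|t\|=1$. Indeed, suppose that $\eta$ and $\eta'=t\eta$ are unit vectors. Then $\eta'$ is the mean of the vectors $t_{ii}\eta$, which lie in the unit ball. Hence $t_{ii}\eta=\eta'$ for all $i$, and unitarity of $T$ gives $t_{ji}\eta=0$ for $j\neq i$.

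Let $M\geq n$, $R=[4M]$ and $2M<a<b<2M+1$. Lemma~\ref{lem:exchange} with $\epsilon=-$ provides a unitary
\begin{gather*}
 \Phi\colon\ V_{\tau_0}=H\otimes L\longrightarrow V_{\tau_1}=H\otimes L'.
\end{gather*}
Here $H$ has one factor $V$ for each $\sigma\in F_a^-=F_b^-$. It is labeled by $\sigma a$ in the domain and by $\sigma b$ in the range. These simplices form the pulling triangulations of $Ra$ and $Rb$. By \eqref{count},
\begin{gather}
 \ell:=\dim L=\dim L'=d^{\binom{4M+1-n}{n-2}}. \label{ell}
\end{gather}
We estimate the normalized partial trace $\varphi=(\tr_H\otimes\id)\Phi\colon L\to L'$ from both sides.

\emph{Lower bound.} Let $B_\mu\in\End H$ be the $\ell^2$ blocks of $\Phi$ with respect to orthonormal bases of $L$ and $L'$, and let $D=\dim H$. Pulling triangulations are stable, so for $x\in\cA(Ra)=\End H$ we have $x^b=\Phi^*(x\otimes1)\Phi$ on $V_{\tau_0}$. The projection of Lemma~\ref{lem:Q} is therefore
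\begin{gather*}
 Qx=\ell^{-1}\sum_\mu B_\mu^*xB_\mu .
\end{gather*}
A linear map $x\mapsto AxB$ on $\End H$ has trace $\Tr A\,\Tr B$. The numbers $D^{-1}\Tr B_\mu$ are the entries of the $\ell\times\ell$ matrix $\varphi$. Hence
\begin{gather*}
 \Tr Q=\ell^{-1}\sum_\mu|\Tr B_\mu|^2\leq D^2\|\varphi\|^2 .
\end{gather*}
On the other hand, $Q=Q^*Q$ and $\sum_\mu\Tr B_\mu B_\mu^*=D\ell$. By the Cauchy--Schwarz inequality,
\begin{gather*}
 \Tr Q=\ell^{-2}\sum_{\mu,\nu}|\Tr B_\mu B_\nu^*|^2\geq\ell^{-2}\sum_\mu(\Tr B_\mu B_\mu^*)^2\geq\ell^{-4}(D\ell)^2 .
\end{gather*}
Thus $\|\varphi\|\geq1/\ell$.

\emph{Upper bound.} Each factor of $H$ takes part in exactly one flip. So $\varphi$ is obtained from the product $\Phi$ by replacing the operator of each flip $\sigma ab$ by its normalized partial trace over the pair $(\sigma a,\sigma b)$. All these partial traces have norm at most $1$.

Let $\sigma$ be a union of $p-1$ pairs $\{2i-1,2i\}$ with $1\leq i\leq M$ and $n-p$ such pairs with $M<i\leq2M$. Then $\prod_{s\in\sigma}(x-s)$ is positive on $R\setminus\sigma$ and at $a$, hence $\sigma\in F_a^-$. In $K=\sigma ab$ we have $a=k_{2p-1}$ and $b=k_{2p}$. So this flip acts by $T$, its $p$-th leg leads from $\sigma a$ to $\sigma b$, and its partial trace is $t$. There are $\binom M{p-1}\binom M{n-p}$ such facets.

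Combining the two bounds with \eqref{ell}, we obtain
\begin{gather*}
 \|t\|^{\binom M{p-1}\binom M{n-p}}\geq d^{-\binom{4M+1-n}{n-2}} .
\end{gather*}
The exponent on the left has degree $n-1$ in $M$, and the one on the right has degree $n-2$. Letting $M\to\infty$ gives $\|t\|=1$.
\end{proof}

\subsection{Partial transposes and finite quantum groups}\label{subsec:transpose}

Write $\widehat{i,j}=[N]\setminus\{i,j\}$. In \eqref{Ngon}, this label occurs only in $T_{\hat\imath}$ and $T_{\hat\jmath}$. The $p$-th legs of the adjacent factors $T_{\widehat{2p-1}}T_{\widehat{2p+1}}$ on the left-hand side lead along
\begin{gather*}
 \widehat{2p,2p+1}\longrightarrow\widehat{2p-1,2p+1}\longrightarrow\widehat{2p-1,2p},
\end{gather*}
and these two factors share no other label. On the right-hand side, the $p$-th leg of $T_{\widehat{2p}}$ leads directly from the first of the three labels to the last. These legs thus occupy one position $\bsy0$ in the hatted equation, on which no other factor acts. Moving all other factors to the right-hand side, we get
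\begin{gather}
 T_{\bsy{0X}}T_{\bsy{0Y}}=U_1T_{\bsy{0Z}}U_2 . \label{three}
\end{gather}
Here $\bsy X,\bsy Y,\bsy Z$ are lists of $n-1$ positions, $\bsy X$ and $\bsy Y$ are disjoint, and the unitaries $U_1,U_2$ act trivially at position $\bsy0$.

\begin{theorem}\label{thm:transpose}
For every leg, the partial transpose $G=\sum_{i,j}e_{ji}\otimes t_{ij}$ is unitary.
\end{theorem}

\begin{proof}
Transposing \eqref{three} at position $\bsy0$ gives
\begin{gather}
 G_{\bsy{0Y}}G_{\bsy{0X}}=U_1G_{\bsy{0Z}}U_2 . \label{threeG}
\end{gather}
So $G_{\bsy{0Y}}G_{\bsy{0X}}$ has the same rank as $G_{\bsy{0X}}$, and the kernel of $G_{\bsy{0Y}}$ meets the range of $G_{\bsy{0X}}$ trivially.

By Theorem~\ref{thm:haar}, $t_{ij}\eta=\delta_{ij}\eta'$, hence $G(\xi\otimes\eta)=\xi\otimes\eta'$ for all $\xi$. The range of $G_{\bsy{0X}}$ thus contains $\eta'_{\bsy X}\otimes w$ for every vector $w$ at the positions outside $\bsy X$. If $Gv=0$, we take for $w$ the product of $v_{\bsy{0Y}}$ with a unit vector at the remaining positions, and conclude that $v=0$. So $G$ is invertible.

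Taking determinants in \eqref{threeG} now shows that $|\det G|=1$. Moreover, $\tr G^*G=\tr T^*T=1$, because $G$ and $T$ have the same entries. The eigenvalues of $G^*G$ have geometric and arithmetic mean $1$, so they all equal $1$.
\end{proof}

We recall a criterion of Woronowicz~\cite{Wor1,Wor2}. Let a unital $C^*$-algebra $\cD$ be generated by the entries of a matrix $u$ such that $u$ and its transpose are invertible. If $\Delta(u_{\alpha\beta})=\sum_\gamma u_{\alpha\gamma}\otimes u_{\gamma\beta}$ defines a unital $*$-homomorphism, then $(\cD,\Delta)$ is a compact quantum group. If $\cD$ is finite-dimensional, it is a Kac algebra.

\begin{theorem}\label{thm:kac}
For every leg $p$, the algebra $\cD_p$ generated by the operators $u_{ik,jl}=t_{ij}^*t_{kl}$ is a finite-dimensional Kac algebra, with
\begin{gather*}
 \Delta(u_{ik,jl})=\sum_{r,s}u_{ik,rs}\otimes u_{rs,jl}.
\end{gather*}
It is one-dimensional only if $T$ acts as the identity on this leg.
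\end{theorem}

\begin{proof}
We have $u_{ik,jl}^*=u_{ki,lj}$ and $\sum_iu_{ii,jj}=1$, so $\cD_p$ is a unital $*$-algebra. The matrix $u$ is the product of $(t_{ij}^*)=G^*$, acting on the first index, and $(t_{kl})=T$, acting on the second. It is unitary by Theorem~\ref{thm:transpose}. The matrix $(u_{ik,jl}^*)$ differs from $u$ by a permutation of the index set. It is therefore unitary, and so is its adjoint, the transpose of $u$.

In components, \eqref{three} reads $U_1(t_{ij})_{\bsy Z}U_2=\sum_r(t_{ir})_{\bsy X}(t_{rj})_{\bsy Y}$. Hence
\begin{gather*}
 U_2^*(u_{ik,jl})_{\bsy Z}U_2=\sum_{r,s}(u_{ik,rs})_{\bsy X}(u_{rs,jl})_{\bsy Y},
\end{gather*}
and $\Delta$ is a unital $*$-homomorphism.

If all $u_{ik,jl}$ are scalars, then evaluating them in a Haar vector gives $t_{ij}^*t_{kl}=\delta_{ij}\delta_{kl}$. This means $T=1\otimes t_{11}$.
\end{proof}

\paragraph{Pentagon equation.}
For $n=2$, the algebras $\cD_1$ and $\cD_2$ are the two Kac algebras of Baaj and Skandalis. Their coproducts are $x\mapsto T(x\otimes1)T^*$ and $x\mapsto T^*(1\otimes x)T$. Here $t$ is a projection, and Haar vectors are the cofixed and fixed vectors of~\cite{BBS,BS}.

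\paragraph{Heptagon equation.}
Let the basis of $V$ be a finite abelian group, and let $\chi$ be the normalized sum of the basis vectors. Then
\begin{gather*}
 T|x,y,z\rangle=|x,x+y,y+z\rangle
\end{gather*}
solves \eqref{heptagon}, see~\cite{MM1}. Its three legs have the Haar vectors $\chi\otimes\chi$, $|0\rangle\otimes\chi$ and $|0,0\rangle$. The algebra $\cD_1$ is spanned by the translations $(y,z)\mapsto(y+c,z-c)$. The algebra $\cD_2$ is generated by the functions of $x$ and the translations of $z$, and $\cD_3$ consists of the functions of $y$.

\section{The deformation complex}\label{sec:complex}

Theorem~\ref{thm:transpose} allows us to extend Lemma~\ref{lem:markov} to any two vertices that are not neighbors. This is done in the first subsection. In the second we deduce a formula for the Laplacian of the complex that controls deformations of $T$.

\subsection{Commuting squares}

\begin{prop}\label{prop:square}
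If $a,b\notin R$ and at least one point of $R$ lies between $a$ and $b$, then $E_{Rb}E_{Ra}=E_R$.
\end{prop}

\begin{proof}
We begin with an elementary observation. Let $\Phi=\sum e_{ij}\otimes\Phi_{ij}\colon H\otimes L\to H\otimes L'$ be a unitary whose partial transpose on $H$ is also unitary. Then $\sum_i\Phi_{ij}\Phi_{il}^*=\delta_{jl}$, and therefore
\begin{gather}
 (\tr_H\otimes\id)\big(\Phi(x\otimes1)\Phi^*\big)=\tr(x)\,1\qquad\text{for all}\quad x\in\End H. \label{forget}
\end{gather}

By taking adjoints, we may assume $a<b$. The case $|R|<2n-2$ is trivial.

Let $|R|=2n-2$ and $K=Rab$. If $Ra$ and $Rb$ lie in the same half-packet, the claim is clear. Otherwise consider the flip that removes $Ra=K\setminus b$. The other end of the leg of $K\setminus b$ is $K\setminus c$, where $c$ is a neighbor of $b$ in $K$, so $c\neq a$. Theorem~\ref{thm:transpose} holds for $T^*$ as well as for $T$. By \eqref{forget}, tracing out $K\setminus c$ turns each $x\in\cA(Ra)$ into $\tr(x)$. Hence $E_{Rb}\,x=\tr(x)$.

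Now let $|R|\geq2n-1$. Let $\Phi\colon V_{\tau_0}\to V_{\tau_1}$ be given by Lemma~\ref{lem:exchange} with $\epsilon=+$, and set $F=F_a^+\cap F_b^+$. Every facet in $F_b^+$ contains the nearest point of $R$ on either side of $b$, where such a point exists. For otherwise $f_\sigma(b)$ would be positive.

For $\sigma\in F$ and $K=\sigma ab$, let again $K\setminus c$ be the other end of the leg of $K\setminus b=\sigma a$. As $R$ has a point between $a$ and $b$, the neighbor $c$ is one of the nearest points just mentioned. So $c$ belongs to every $\sigma'\in F$. If $K\setminus c\subset\sigma'ab$, it follows that $\sigma'=\sigma$. Thus $K\setminus c$ is created by the flip at $K$ and takes part in no other flip.

Let $H$ have one factor $V$ for each $\sigma\in F$, labeled by $K\setminus b$ in $\tau_0$ and by $K\setminus c$ in $\tau_1$. Each factor of $H$ is acted on by a single flip, through a single leg. The partial transpose of $\Phi$ on $H$ is therefore a product of partial transposes of $T$ and $T^*$, each on one leg. It is unitary by Theorem~\ref{thm:transpose}, so \eqref{forget} applies.

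The algebra $\cA(Ra)$ is spanned by products $x_0x_1x_2$, where $x_0\in\cA(R)$, the operator $x_1$ acts on the factors $\sigma a$ with $\sigma\in F_a^+\setminus F$, and $x_2\in\End H$. The flips do not touch the factors of $x_0$ and $x_1$. In $\tau_1$, the projection $E_{Rb}$ traces out all simplices that contain $a$. These include the factors of $H$ and those of $x_1$. By \eqref{forget},
\begin{gather*}
 E_{Rb}(x_0x_1x_2)=\tr(x_1)\tr(x_2)\,x_0=E_R(x_0x_1x_2).\qedhere
\end{gather*}
\end{proof}

\subsection{The Laplacian}

Let $\cA_m=\cA([m])$. For $i\in[m+1]$, let $\iota_i\colon\cA_m\to\cA_{m+1}$ be induced by the increasing map $[m]\to[m+1]\setminus i$. Then $\iota_j\iota_i=\iota_i\iota_{j-1}$ for $i<j$. For $j\in[m]$, we have two orthogonal projections on $\cA_m$. One is $E_j:=\iota_j\iota_j^*$, with range $\cA([m]\setminus j)$. The other is the projection $Q_j$ of Lemma~\ref{lem:Q} for the point $j$.

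\begin{lem}\label{lem:relations}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[$(a)$] We have $\iota_i^*\iota_i=1$ and $\iota_j^*\iota_{j+1}=\iota_{j+1}^*\iota_j=Q_j$. For $j\geq i+2$, we have $\iota_i^*\iota_j=\iota_{j-1}\iota_i^*$ and $\iota_j^*\iota_i=\iota_i\iota_{j-1}^*$.
\item[$(b)$] The projections $E_1,\ldots,E_m,Q_1,\ldots,Q_m$ commute.
\item[$(c)$] $E_j\leq Q_j$ and $Q_jQ_{j+1}\leq E_jE_{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The maps $\iota_i$ are isometries, and the formula for $Q_j$ restates Lemma~\ref{lem:Q}. For $j\geq i+2$, Proposition~\ref{prop:square} gives $\iota_i\iota_i^*\iota_j=\iota_j\iota_i\iota_i^*=\iota_i\iota_{j-1}\iota_i^*$. Now cancel $\iota_i$, and take the adjoint.

(b) Two orthogonal projections commute if one of them preserves the range of the other. Clearly $E_j\leq Q_j$. For $i\neq j$, we compute $Q_ix$ from \eqref{average}, with all points $b_r$ close to $i$.

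If $x$ is unchanged by moving the point $j$ slightly, then so is each term in \eqref{average}, and so is the limit. Hence $Q_i$ commutes with $Q_j$. If $x\in\cA([m]\setminus j)$, then the limit lies in $\cA([m]\setminus j)$, by Lemma~\ref{lem:Q} for this smaller set. Hence $Q_i$ commutes with $E_j$.

If $|i-j|\geq2$, then $E_i$ and $E_j$ commute by Proposition~\ref{prop:square}. Finally, $E_j\iota_{j+1}=\iota_jQ_j=\iota_{j+1}Q_j$, so $E_j$ preserves the range of $E_{j+1}$.

(c) Let $Q_jx=Q_{j+1}x=x$ and $R=[m]\setminus\{j,j+1\}$. The points $j$ and $j+1$ can be moved one at a time without changing $x$. So $x\in\cA(Rab)$ for all $a<b$ in their gap of $R$. For $a<c<b$ in this gap, Lemma~\ref{lem:markov} gives $x\in\cA(Rca)\cap\cA(Rcb)=\cA(Rc)$. Now take $c=j$ and $c=j+1$.
\end{proof}

In order to include spectral parameters, we fix a set $\Omega$ and a point $o\in\Omega$. For constant solutions one may take $\Omega=\{o\}$. Let $\cC_m$ be the space of bounded functions $\Omega^m\to\cA_m$, normed by the supremum of the operator norm. Let $u^{(i)}$ denote a tuple $u$ with its $i$-th entry omitted. We define $\iota_i\colon\cC_m\to\cC_{m+1}$ and $\kappa_i\colon\cC_{m+1}\to\cC_m$ by
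\begin{gather*}
 (\iota_ix)(u)=\iota_i\big(x(u^{(i)})\big),\qquad
 (\kappa_ix)(u)=\iota_i^*\big(x(u_1,\ldots,u_{i-1},o,u_i,\ldots,u_m)\big).
\end{gather*}
These maps do not increase the norm. Since $\iota_j\iota_i=\iota_i\iota_{j-1}$ and $\kappa_i\kappa_j=\kappa_{j-1}\kappa_i$ for $i<j$, the operators
\begin{gather*}
 \delta=\sum_i(-1)^i\iota_i,\qquad\partial=\sum_i(-1)^i\kappa_i
\end{gather*}
satisfy $\delta^2=0$ and $\partial^2=0$.

\begin{prop}\label{prop:laplace}
For even $m\geq2$, the operator $\Lambda=\partial\delta+\delta\partial$ on $\cC_m$ satisfies
\begin{gather*}
 (\Lambda-1)(\Lambda-2)\cdots(\Lambda-m-1)=0 .
\end{gather*}
In particular, $\Lambda$ is invertible. Its inverse is a polynomial in $\Lambda$, with norm bounded in terms of $m$ alone.
\end{prop}

\begin{proof}
Let $\rho_j$ be the operation of setting the $j$-th argument equal to $o$. Put $\tilde Q_j=Q_j\rho_j$ and $\tilde E_j=E_j\rho_j$. The identities of Lemma~\ref{lem:relations}(a) hold on $\cC_m$ with $\kappa_i$ and $\tilde Q_j$ in place of $\iota_i^*$ and $Q_j$. Also $\iota_j\kappa_j=\tilde E_j$. The terms of $\partial\delta$ with $|i-j|\geq2$ therefore cancel the terms of $\delta\partial$ with $i\neq j$, and we are left with
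\begin{gather*}
 \Lambda=m+1-2\sum_{j=1}^m\tilde Q_j+\sum_{j=1}^m\tilde E_j .
\end{gather*}
The $\tilde Q_j$ and $\tilde E_j$ are commuting idempotents, so $\cC_m$ is the direct sum of their joint eigenspaces. Let $q_j,e_j\in\{0,1\}$ be the eigenvalues on one of them.

Since $m$ is even, we can split $[m]$ into the pairs $\{1,2\},\{3,4\},\ldots$. Let $j'$ be the partner of $j$. On the eigenspace, $\Lambda$ is the number
\begin{gather*}
 1+\sum_{j=1}^m(1-q_{j'}-q_j+e_j).
\end{gather*}
Lemma~\ref{lem:relations}(c) gives $q_jq_{j'}\leq e_j\leq q_j$. Hence each term of the sum is $0$ or $1$.
\end{proof}

\begin{rem}
The parity of $m$ matters. For $T=1$, every element of $\cA_{2n-1}=\End V$ is a cocycle, whereas $\cA_{2n-2}=\bbC$. In contrast to the complex used for Ocneanu rigidity of fusion categories~\cite{ENO,Kit}, this complex is in general not acyclic.
\end{rem}

Let $T$ now be induced by a bijective solution on a finite set. A \emph{coloring} of $[m]$ assigns elements of this set to the $(2n-1)$-subsets, in such a way that $T$ maps the colors of $P_o(K)$ to those of $P_e(K)$ for all $K$. The functions on the colorings of $[q+1]$ are the $q$-cochains of \emph{polygon cohomology}~\cite{Kor,MM2}.

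\begin{cor}
For a bijective solution of the $N$-gon equation on a finite set, $H^q(T;\bbC)=0$ for all odd $q$. Hence the odd polygon homology groups are finite.
\end{cor}

\begin{proof}
The complex of~\cite{MM2} starts in the even degree $N-3$, so we may assume $q\geq N-2$. By~\cite[Section~4.1]{MM2}, a coloring can be prescribed freely on the triangulation used to derive \eqref{count}, and is determined by these values. The colorings thus label the standard basis of every $V_\tau$, compatibly with flips. So the cochains are the diagonal matrices in $\cA_{q+1}$, and the coboundary is $\delta$ up to sign. The maps $\iota_i$ and $\iota_i^*$ preserve diagonal matrices. For a cocycle $x$, Proposition~\ref{prop:laplace} with $\Omega=\{o\}$ gives $x=\delta(\partial\Lambda^{-1}x)$, and $\partial\Lambda^{-1}x$ is diagonal.
\end{proof}

\section{Rigidity}\label{sec:rigid}

A \emph{unitary solution with spectral parameters} in a non-empty set $\Omega$ is a map $T\colon\Omega^{2n}\to U(V^{\otimes n})$ such that, for every $u\in\Omega^N$, the operators $T_{\hat k}=T(u^{(k)})$ satisfy \eqref{Ngon}. Changing the basis in each space $V_J$ by means of a map $g\colon\Omega^{2n-1}\to U(V)$ gives another solution, the \emph{gauge transform}
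\begin{gather*}
 T^g(u)=\big(g(u^{(1)})\otimes g(u^{(3)})\otimes\cdots\otimes g(u^{(2n-1)})\big)\,T(u)\,
 \big(g(u^{(2)})\otimes g(u^{(4)})\otimes\cdots\otimes g(u^{(2n)})\big)^{-1}.
\end{gather*}
If $\Omega$ is a point, this is unitary equivalence, $T^g=g^{\otimes n}T(g^{\otimes n})^{-1}$.

\begin{theorem}\label{thm:rigid}
For each odd $N\geq5$ there is a constant $\varepsilon_N>0$ with the following property. Let $V$ have any finite dimension. Let $T_0$ be a constant unitary solution of the $N$-gon equation, and let $T$ be a unitary solution with spectral parameters in any set $\Omega$. If
\begin{gather*}
 \sup_u\|T(u)-T_0\|<\varepsilon_N,
\end{gather*}
then $T^g=T_0$ for some $g$. If $\Omega$ is a topological space and $T$ is continuous, then $g$ can be chosen continuous.
\end{theorem}

\begin{proof}
We use the algebras of $T_0$ and a Newton iteration, of the kind familiar from~\cite{Kaz}. All implied constants below depend only on $N$. Let $\varepsilon=\sup_u\|T(u)-T_0\|\leq1$.

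Identify $\cA_{2n}$ with $\End(V^{\otimes n})$ by means of $P_o([2n])$. Then $w=T_0^*T$ is an element of $\cC_{2n}$. Write $w=1+x$, so that $\|x\|=\varepsilon$. Once the spaces of all triangulations of $[N]$ are identified by means of $T_0$, the operator $T_{\hat k}$ becomes $\iota_kw$. The $N$-gon equation for $T$ thus reads
\begin{gather*}
 (\iota_1w)(\iota_3w)\cdots(\iota_Nw)=(\iota_{N-1}w)\cdots(\iota_4w)(\iota_2w).
\end{gather*}
Expanding it gives $\delta x=O(\varepsilon^2)$.

Since $\delta^2=0$ and $\partial^2=0$, the operator $\Lambda$ on $\cC_{2n}$ commutes with $\partial\delta$. By Proposition~\ref{prop:laplace}, the element $y=\partial\Lambda^{-1}x\in\cC_{2n-1}$ therefore satisfies
\begin{gather}
 y=O(\varepsilon),\qquad x-\delta y=\Lambda^{-1}\partial\delta x=O(\varepsilon^2). \label{newton}
\end{gather}
Unitarity of $w$ gives $x+x^*=O(\varepsilon^2)$, and $\delta$ commutes with the involution. So the two estimates in \eqref{newton} remain true if we replace $y$ by $(y-y^*)/2$, which we do.

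The values of $y$ lie in $\cA_{2n-1}=\End V$, and $g=e^y$ is unitary. Let $Y_{\rm in}(u)$ be the sum over $p$ of the operators $y(u^{(2p)})$, acting on the $p$-th factor of $V^{\otimes n}$. Define $Y_{\rm out}(u)$ in the same way with $y(u^{(2p-1)})$. Then $\delta y=Y_{\rm in}-T_0^*Y_{\rm out}T_0$, and
\begin{gather*}
 T_0^*T^g=\big(T_0^*e^{Y_{\rm out}}T_0\big)(1+x)e^{-Y_{\rm in}}=1+x-\delta y+O(\varepsilon^2)=1+O(\varepsilon^2).
\end{gather*}
So there is a constant $c\geq1$, depending only on $N$, such that $\|g-1\|\leq c\varepsilon$ and $\|T^g-T_0\|\leq c\varepsilon^2$.

Set $\varepsilon_N=1/(2c)$. If $\varepsilon<\varepsilon_N$, we can repeat this step with $T^g$ in place of $T$, and each step at least halves the distance to $T_0$. The products of the successive gauge transformations converge uniformly, and the limit transforms $T$ into $T_0$. Every operation used preserves continuity.
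\end{proof}

\begin{cor}\label{cor:finite}
Up to unitary equivalence, the $N$-gon equation has at most
\begin{gather*}
 (1+2/\varepsilon_N)^{2d^{N-1}}
\end{gather*}
constant unitary solutions with $\dim V=d$. Each of them is equivalent to a matrix whose entries are algebraic numbers.
\end{cor}

\begin{proof}
Inequivalent solutions have distance at least $\varepsilon_N$. They lie in the unit ball of a real normed space of dimension $2d^{N-1}$, and a comparison of volumes gives the bound. The unitary solutions form a real algebraic set defined over $\mathbb Q$. By the Tarski--Seidenberg principle, the points with algebraic coordinates are dense in it.
\end{proof}

\begin{cor}\label{cor:spectral}
Let $\Omega$ be path-connected. Every continuous unitary solution with spectral parameters in $\Omega$ is a gauge transform of a constant solution. If $\Omega$ is compact and contractible, the gauge transformation can be chosen continuous.
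\end{cor}

\begin{proof}
Fix $o\in\Omega$ and let $T_0=T(o,\ldots,o)$. Let $\Omega'\subset\Omega$ be finite, and choose paths $\gamma_v$ from $o$ to the points $v\in\Omega'$. For $0\leq s\leq1$,
\begin{gather*}
 T_s(v_1,\ldots,v_{2n})=T\big(\gamma_{v_1}(s),\ldots,\gamma_{v_{2n}}(s)\big)
\end{gather*}
is a solution with parameters in $\Omega'$. Choose $0=s_0<\cdots<s_r=1$ such that consecutive $T_{s_i}$ have distance less than $\varepsilon_N$. Gauge transformations preserve distances. By Theorem~\ref{thm:rigid} and induction, every $T_{s_i}$ is a gauge transform of $T_0$.

So any finitely many of the conditions $T^g(u)=T_0$ can be satisfied. These are closed conditions on the compact space $U(V)^{\Omega^{2n-1}}$, hence they can all be satisfied at once. If $\Omega$ is compact and contractible, we apply the same induction to $\Omega'=\Omega$, with the paths given by a contraction.
\end{proof}

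\begin{rem}
Unitarity cannot be replaced by invertibility in Corollary~\ref{cor:finite}. There are infinitely many Hopf algebras of the same finite dimension~\cite{BDG}, hence infinitely many inequivalent invertible solutions $W$ of \eqref{pentagon} on one space~\cite{Mil}. Each $W\otimes1^{\otimes(n-2)}$ solves the $(2n+1)$-gon equation~\cite[Section~4]{MM1}.
\end{rem}

\begin{rem}
Corollary~\ref{cor:spectral} requires $T$ to be defined and continuous also where parameters coincide. It does not apply to solutions that need points in general position, like the cyclic quantum dilogarithm~\cite{FK}. Nor is a single equation \eqref{Ngon} with $N$ unrelated operators rigid. One may take $T_{\hat1}=T_{\hat2}$ arbitrary and all other factors equal to the identity.
\end{rem}

\section{Conclusions}\label{sec:concl}

We have shown that finite-dimensional unitary solutions of all polygon equations are as rigid as finite quantum groups, and that each of their legs carries such a quantum group. This covers all bijective solutions on finite sets and their twists by unitary cocycles. In this setting, the search for solutions proposed in~\cite{DMH} has a finite answer for each $N$ and $d$. Continuous families of inequivalent solutions can only be found by giving up unitarity, finite dimension, or regularity at coinciding parameters.

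We have not listed the solutions. For the pentagon equation, $\cD_1$ and $\cD_2$ are dual to each other and determine $T$ up to a multiplicity. For $N\geq7$, it remains to describe how $\cD_1,\ldots,\cD_n$ are related and which further data determine $T$. We also do not know whether the partial transposes of a merely invertible solution are invertible, as they are for $N=5$.

Finally, the unitarity of the partial transposes supplies inversion relations of the kind that state sums require when vertices are reordered. The obstacles to obtaining invariants of manifolds from polygon equations are described in~\cite{MM2}. Theorem~\ref{thm:transpose} and Proposition~\ref{prop:square} may help to overcome them.

\end{document}
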